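\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bom}{\mathcal{B}_\Omega}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nyq}{\mathit{Nyq}_\Omega}
\newcommand{\Par}{\mathit{Par}_\Omega}
\newcommand{\Hom}{\mathit{Hom}_\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Minimal trajectories for mobile sampling]{An Elementary Approach to Minimal Trajectories for Mobile Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the stable sampling of a bandlimited field by sensors that move along parallel lines. For a symmetric convex spectrum, Gr\"ochenig, Romero, Unnikrishnan and Vetterli showed that the critical path density is the volume of the central section orthogonal to the lines. We give a short proof of this theorem in every dimension. The lower bound comes from an underdetermined linear system and the upper bound from a Vandermonde matrix. Neither Landau's density theorem nor the existence of universal sampling sets is used. We also give a direct proof of the lower bound of the same authors for arbitrary trajectories with prescribed stability parameters.
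\end{abstract}

\maketitle

\section{Introduction}

A physical field can be measured by many sensors that stay in place, or by a few sensors that travel through it. In the first case one pays for the number of sensors, and in the second mainly for the distance they cover. In both cases one would like to know the smallest cost at which the field can still be recovered in a stable way.

We write $\widehat f(\omega)=\int_{\R^d}f(r)e^{-2\pi i\ip{\omega}{r}}\,dr$ and model the fields with compact spectrum $\Omega\subset\R^d$ by
\[
\bom=\{f\in L^2(\R^d):\widehat f=0\text{ a.e.\ outside }\Omega\}.
\]
A set $\Gamma\subset\R^d$ is a \emph{sampling set} for $\bom$, with bounds $A,B>0$, if
\begin{equation}\label{eq:samp}
A\|f\|_2^2\le\sum_{\gamma\in\Gamma}|f(\gamma)|^2\le B\|f\|_2^2\qquad\text{for all }f\in\bom .
\end{equation}
For static sensors, Landau \cite{La} showed that the density of $\Gamma$ must be at least $|\Omega|$; shorter proofs were found in \cite{GR,NO}. For moving sensors, Unnikrishnan and Vetterli \cite{UV} proposed to measure the cost by the \emph{path density}, the length travelled per unit volume.

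The main theorem of Gr\"ochenig, Romero, Unnikrishnan and Vetterli \cite[Theorem 3.2]{GRUV} determines this cost for parallel lines. If $\Omega$ is a symmetric convex body, the critical path density in the direction $q$ is $|\Omega\cap q^\perp|$. Their lower bound is a reduction to Landau's theorem. Their upper bound rests on the universal sampling sets of Olevskii and Ulanovskii \cite{OU08} and of Matei and Meyer \cite{MM}, together with a compactness argument that makes the bounds uniform over the sections of $\Omega$. An estimate for the travelling salesman problem \cite{BHH} then joins the lines into one path. Later work includes a characterization of sampling families of parallel lines in the plane, based on the theory of Riesz bases of exponentials \cite{RUZ}, and sufficient conditions for hypersurfaces \cite{JM}.

In this article we prove the theorem (Theorem \ref{th:parallel} below) without these tools. Both bounds come from comparing the number of lines in a cube of side $L$ with the number of points of $L^{-1}\Z^{d-1}$ in a section of $\Omega$.

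If there are too few lines, then some $L$-periodic trigonometric polynomial vanishes on all the lines through a slightly larger cube. By periodicity, its global maximum is attained far from all the other lines. Localizing it at this point gives a function that violates \eqref{eq:samp}. The localization by a narrow-band window is a standard device, see \cite[Theorem 2.1]{OU12}, and dimension counts are familiar from \cite{La,GR}. We have not seen them combined in this way. The combination removes the need for eigenvalue estimates, dual frames and weak limits.

Conversely, we repeat periodically an arithmetic progression of sufficiently many lines. Then \eqref{eq:samp} reduces to the injectivity of finitely many Vandermonde matrices. This is the known technique of multicoset sampling, see \cite{FB}, \cite{Ma}, \cite[Section 3]{OU12} and \cite{Ko}; the version closest to ours is that of Cabrelli and Carbajal \cite{CC}. Our observation is that one such periodic set serves all sections of $\Omega$ at once, so that no universal set is needed. Periodicity also makes the lines easy to join. Apart from basic real and Fourier analysis, the proof quotes only the Brunn--Minkowski inequality. As in \cite{GRUV}, it is used to see that the central section is the largest one.

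The paper \cite{GRUV} has a second density result, Theorem 4.8, on arbitrary trajectories with given bounds $A,B$. We prove it directly as well, with explicit constants (Theorem \ref{th:AB}).

Section \ref{sec:def} recalls the definitions. Section \ref{sec:par} treats parallel lines, and Section \ref{sec:AB} treats arbitrary trajectories. Section \ref{sec:conc} contains closing comments, and two routine geometric facts are verified in Section \ref{sec:tech}.

\medskip
\noindent\textbf{Notation.} Throughout, $d\ge2$ and $n=d-1$. We write $|E|$ for the Lebesgue measure of $E$ in the appropriate dimension, $\#E$ for its cardinality, and $e_1,\dots,e_d$ for the standard basis of $\R^d$. The closed ball with center $x$ and radius $a$ is $B_a(x)$, and $B_a=B_a(0)$. A set is \emph{uniformly discrete} if the distances between its points are bounded below by a positive number. The horizontal sections of $\Omega\subset\R^n\times\R$ are
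\[
\Omega_\tau=\{\xi\in\R^n:(\xi,\tau)\in\Omega\}.
\]
A \emph{convex body} is a compact convex set with non-empty interior. It is \emph{centered} if $0$ is an interior point, and \emph{symmetric} if $\Omega=-\Omega$. Convexity gives $s\Omega+t\Omega=(s+t)\Omega$ for $s,t>0$. Functions in $\bom$ are taken to be continuous. By Fourier inversion and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:point}
|f(r)|^2\le|\Omega|\,\|f\|_2^2\qquad(f\in\bom,\ r\in\R^d).
\end{equation}

\section{Trajectory sets and path density}\label{sec:def}

We use the definitions of \cite{GRUV}. A \emph{trajectory set} $P$ is a countable family of locally rectifiable curves in $\R^d$, and we also write $P$ for their union. Let $\M^P(a,x)$ be the length of $P$ inside $B_a(x)$. The lower and upper \emph{path densities} are
\[
\ell^-(P)=\liminf_{a\to\infty}\inf_{x\in\R^d}\frac{\M^P(a,x)}{|B_a|},\qquad
\ell^+(P)=\limsup_{a\to\infty}\sup_{x\in\R^d}\frac{\M^P(a,x)}{|B_a|}.
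\]
When they agree, $P$ is called \emph{homogeneous}, and the common value is $\ell(P)$.

\begin{definition}
A trajectory set $P$ belongs to the class $\Nyq$ of \emph{stable Nyquist trajectory sets} if the following two conditions hold.
\begin{itemize}
\item[\textbf{(C1)}] $P$ contains a uniformly discrete sampling set for $\bom$.
\item[\textbf{(C2)}] There is a function $\delta(a)=o(a^d)$ such that, for all $x$ and all large $a$, the set $P\cap B_a(x)$ lies on one rectifiable curve of length $\M^P(a,x)+\delta(a)$.
\end{itemize}
It belongs to $\Nyq^{A,B}$ if, in addition, the set in (C1) can be chosen with bounds $A,B$.
\end{definition}

A curve can always be prolonged, so in (C2) it is enough to find a curve of at most the stated length.

To compute densities we tile $\R^d$ by the cubes $sm+[0,s)^d$, $m\in\Z^d$, where $s>0$ is fixed. The number of tiles contained in $B_a(x)$ and the number of tiles meeting $B_a(x)$ both lie between $|B_{a-s\sqrt d}|/s^d$ and $|B_{a+s\sqrt d}|/s^d$. Hence both numbers are
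\begin{equation}\label{eq:tiles}
(1+o(1))\,|B_a|/s^d\qquad\text{as $a\to\infty$, uniformly in $x$.}
\end{equation}

\section{Optimal sampling on parallel lines}\label{sec:par}

After a rotation, a trajectory set of parallel lines has the form $P=\Lambda\times\R$ with $\Lambda\subset\R^n$. Its path density is found by counting points of $\Lambda$.

\begin{lemma}\label{lem:count}
Let $P=\Lambda\times\R$ and $s>0$. If every cube $y+[0,s)^n$ contains at least $N$ points of $\Lambda$, then $\ell^-(P)\ge N/s^n$. If every such cube contains exactly $N$ points, then $P$ is homogeneous and $\ell(P)=N/s^n$.
\end{lemma}

\begin{proof}
The length of $P$ in each tile of side $s$ is at least $Ns$ in the first case and exactly $Ns$ in the second. Now apply \eqref{eq:tiles}.
\end{proof}

For $q\in\R^d\setminus\{0\}$, let $\Par^q$ consist of the sets in $\Nyq$ that are made of lines parallel to $q$, and let $\Hom^q$ consist of the homogeneous ones among them. The unions of these classes over all $q$ are denoted by $\Par$ and $\Hom$. This is the theorem to be proved.

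\begin{thm}[{\cite[Theorem 3.2]{GRUV}}]\label{th:parallel}
Let $\Omega\subset\R^d$ be a centered symmetric convex body. For every $q\ne0$,
\begin{equation}\label{eq:main}
\inf_{P\in\Par^q}\ell^-(P)=\inf_{P\in\Hom^q}\ell(P)=|\Omega\cap q^\perp|.
\end{equation}
Consequently,
\begin{equation}\label{eq:main2}
\inf_{P\in\Par}\ell^-(P)=\inf_{P\in\Hom}\ell(P)=\min_{q\ne0}|\Omega\cap q^\perp|.
\end{equation}
\end{thm}

All the notions involved are invariant under rotations. We therefore take $q=e_d$, so that $|\Omega\cap q^\perp|=|\Omega_0|$.

\subsection{Regularity of periodic families of lines}

We need (C2) only when $\Lambda$ is periodic. In that case the planar zigzag of \cite[Section 3.1]{GRUV} can be applied one plane at a time.

\begin{lemma}\label{lem:zigzag}
If $\Lambda$ is a union of $N$ translates of $L\Z^n$, then $P=\Lambda\times\R$ satisfies \textup{(C2)} with $\delta(a)=O(a^{d-1})$.
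\end{lemma}

\begin{proof}
Consider the two-dimensional planes that are parallel to $e_1$ and $e_d$ and contain a line of $P$. At most $N(2a/L+1)^{d-2}$ of them meet $B_a(x)$. Each of these meets the ball in a disc of radius at most $a$, and $P$ meets this disc in finitely many parallel chords, possibly degenerate.

Traverse the chords of one disc from left to right, alternately upwards and downwards, and pass from each chord to the next along the boundary circle. The arcs used do not overlap, so their total length is at most $2\pi a$. Then move to the next disc along a segment of length at most $2a$. The resulting curve contains $P\cap B_a(x)$ and has length at most
\[
\M^P(a,x)+(2\pi+2)\,a\,N(2a/L+1)^{d-2}.\qedhere
\]
\end{proof}

\subsection{The lower bound for the path density}

\begin{proposition}\label{prop:lower}
Let $\Omega$ be a centered convex body. If $P=\Lambda\times\R$ contains a uniformly discrete sampling set $\Gamma$ for $\bom$, then $\ell^-(P)\ge|\Omega_0|$.
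\end{proposition}

\begin{proof}
Let $A$ be the lower bound in \eqref{eq:samp}. Fix $\eps\in(0,1)$ and a Schwartz function $\varphi$ on $\R^d$ with $\varphi(0)=1$ and $\operatorname{supp}\widehat\varphi\subset\eps\Omega$. Since $\Gamma$ is uniformly discrete and $\varphi$ decays rapidly, there is $R>0$ such that
\begin{equation}\label{eq:tail}
\sum_{\gamma\in\Gamma\setminus B_R(z)}|\varphi(\gamma-z)|^2<\frac{A}{|\Omega|}\qquad\text{for all }z\in\R^d .
\end{equation}
For $L>0$ let $F_L=(1-\eps)\Omega_0\cap L^{-1}\Z^n$. We claim that every cube $Q=y+[-R,L+R)^n$ contains at least $\#F_L$ points of $\Lambda$.

Suppose that $Q$ contains fewer. A homogeneous linear system with fewer equations than unknowns has a non-zero solution, so there is a non-zero trigonometric polynomial
\[
p(x)=\sum_{\xi\in F_L}c_\xi\,e^{2\pi i\ip{\xi}{x}}
\]
that vanishes on $\Lambda\cap Q$. It has period $L$ in each variable. Hence $|p|$ attains its maximum over $\R^n$ at a point $x_0\in y+[0,L)^n$, and we may normalize so that $|p|\le p(x_0)=1$. Put $z=(x_0,0)$ and
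\[
f(x,t)=p(x)\,\varphi(x-x_0,t),\qquad(x,t)\in\R^n\times\R .
\]
The spectrum of $f$ lies in $(1-\eps)\Omega+\eps\Omega=\Omega$, so $f\in\bom$. We have $f(z)=1$ and $|f|\le|\varphi(\cdot-z)|$. Moreover, $f$ vanishes on $\Gamma\cap B_R(z)$, because this set is contained in $(\Lambda\cap Q)\times\R$. Now \eqref{eq:point}, \eqref{eq:samp} and \eqref{eq:tail} give the contradiction
\[
1=|f(z)|^2\le|\Omega|\,\|f\|_2^2\le\frac{|\Omega|}{A}\sum_{\gamma\in\Gamma}|f(\gamma)|^2<1 .
\]

The claim and Lemma \ref{lem:count} yield $\ell^-(P)\ge\#F_L/(L+2R)^n$. The number $R$ does not depend on $L$, and $\#F_L/L^n$ is a Riemann sum for the volume of the convex set $(1-\eps)\Omega_0$. Letting $L\to\infty$ gives $\ell^-(P)\ge(1-\eps)^n|\Omega_0|$. It remains to let $\eps\to0$.
\end{proof}

The cross-section $\Lambda$ need not be uniformly discrete even though $\Gamma$ is, and the proof requires nothing of this kind.

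\subsection{Periodic sampling sets}

Given a non-empty compact set $\Omega$ and $L>0$, we define
\[
S(\omega)=\{k\in\Z^n:\omega+(k/L,0)\in\Omega\},\qquad N=\max_{\omega\in\R^d}\#S(\omega).
\]
The next proposition shows that $N$ lines per period are enough. Its proof follows the multicoset method, as in \cite{Ko,CC}.

\begin{proposition}\label{prop:upper}
There are a union $\Lambda$ of $N$ distinct translates of $L\Z^n$ and a number $h>0$ such that $\Lambda\times h\Z$ is a uniformly discrete sampling set for $\bom$.
\end{proposition}

\begin{proof}
Choose $\theta\in\R^n$ such that $1,\theta_1,\dots,\theta_n$ are linearly independent over $\mathbb Q$. Then the numbers $z_k=e^{2\pi i\ip{k}{\theta}}$, $k\in\Z^n$, are distinct. Choose $h$ so small that $\Omega\subset\R^n\times(-\frac1{2h},\frac1{2h})$, and put
\[
\Lambda=\bigcup_{j=0}^{N-1}L(\Z^n+j\theta),\qquad G=L\Z^n\times h\Z,\qquad v=(L\theta,0).
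\]
The set $\Gamma=\Lambda\times h\Z$ is the disjoint union of the cosets $G+jv$, $0\le j<N$. In particular, it is uniformly discrete.

Let $D=[0,\frac1L)^n\times[-\frac1{2h},\frac1{2h})$. The translates $D+(k/L,0)$, $k\in\Z^n$, are disjoint and cover $\Omega$. For $f\in\bom$ and $\omega\in D$, set $c_k(\omega)=\widehat f(\omega+(k/L,0))$. Then $c_k(\omega)=0$ unless $k\in S(\omega)$, and
\begin{equation}\label{eq:norm}
\|f\|_2^2=\int_D\sum_{k\in S(\omega)}|c_k(\omega)|^2\,d\omega .
\end{equation}
For $u\in G$ we have $\ip{(k/L,0)}{u}\in\Z$, so Fourier inversion gives
\[
f(u+jv)=\int_D e^{2\pi i\ip{\omega}{u}}\,e^{2\pi ij\ip{\omega}{v}}\sum_{k\in S(\omega)}c_k(\omega)z_k^{\,j}\,d\omega .
\]
The functions $e^{2\pi i\ip{\omega}{u}}$, $u\in G$, form an orthogonal basis of $L^2(D)$. We apply Parseval's identity for each $j$ and add, obtaining
\begin{equation}\label{eq:parseval}
\sum_{\gamma\in\Gamma}|f(\gamma)|^2=|D|\int_D\sum_{j=0}^{N-1}\Big|\sum_{k\in S(\omega)}c_k(\omega)z_k^{\,j}\Big|^2d\omega .
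\end{equation}

The Vandermonde matrix $(z_k^{\,j})_{0\le j<N,\;k\in S(\omega)}$ has distinct nodes and at most $N$ columns, so it is injective. Since $D$ and $\Omega$ are bounded, only finitely many sets $S(\omega)$ occur for $\omega\in D$. The integrands in \eqref{eq:norm} and \eqref{eq:parseval} are therefore comparable, with constants independent of $\omega$ and $f$. This is \eqref{eq:samp}.
\end{proof}

\subsection{The upper bound for the path density}

It remains to estimate $N$. The Brunn--Minkowski inequality \cite{Ga} states that
\[
\big|\tfrac12(K+K')\big|^{1/n}\ge\tfrac12\big(|K|^{1/n}+|K'|^{1/n}\big)
\]
for non-empty compact convex sets $K,K'\subset\R^n$. If $\Omega$ is a symmetric convex body, then $\Omega_{-\tau}=-\Omega_\tau$ and $\frac12(\Omega_\tau+\Omega_{-\tau})\subset\Omega_0$. Hence
\begin{equation}\label{eq:brunn}
|\Omega_\tau|\le|\Omega_0|\qquad\text{for all }\tau\in\R .
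\end{equation}

\begin{proof}[Proof of Theorem \ref{th:parallel}]
Fix $\eps>0$ and take $L$ so large that $[0,\frac1L)^n\times\{0\}\subset\eps\Omega$. For $\omega=(\xi,\tau)$, the disjoint cubes
\[
\xi+k/L+[0,\tfrac1L)^n,\qquad k\in S(\omega),
\]
lie in the section of $\Omega+\eps\Omega=(1+\eps)\Omega$ at height $\tau$. Comparing volumes and using \eqref{eq:brunn}, we find
\begin{equation}\label{eq:N}
N/L^n\le(1+\eps)^n\sup_\tau|\Omega_\tau|=(1+\eps)^n|\Omega_0| .
\end{equation}
Let $P=\Lambda\times\R$, with $\Lambda$ from Proposition \ref{prop:upper}. Then $P$ satisfies (C1), and it satisfies (C2) by Lemma \ref{lem:zigzag}. By Lemma \ref{lem:count}, it is homogeneous with $\ell(P)=N/L^n$. Together with Proposition \ref{prop:lower}, this shows that
\[
|\Omega_0|\le\inf_{P\in\Par^q}\ell^-(P)\le\inf_{P\in\Hom^q}\ell(P)\le(1+\eps)^n|\Omega_0| .
\]
Letting $\eps\to0$ proves \eqref{eq:main}. Taking the infimum over $q$ gives \eqref{eq:main2}; the infimum on the right is attained by Lemma \ref{lem:cont}.
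\end{proof}

\begin{remark}\label{rem:nonsym}
Symmetry enters only through \eqref{eq:brunn}. For an arbitrary centered convex body and $q=e_d$, both infima in \eqref{eq:main} equal $\sup_\tau|\Omega_\tau|$. The upper bound is the inequality in \eqref{eq:N}. For the lower bound, note that translating $\Omega$ does not change its sampling sets, so Proposition \ref{prop:lower} applies to every section that meets the interior of $\Omega$. If $\Omega_\tau\ne\emptyset$ and $0<\eps<1$, then the section at height $(1-\eps)\tau$ meets the interior and contains $(1-\eps)\Omega_\tau$, and we let $\eps\to0$. Thus \eqref{eq:main} is in fact equivalent to \eqref{eq:brunn}, and some form of the latter cannot be avoided.
\end{remark}

\section{Arbitrary trajectory sets with given stability parameters}\label{sec:AB}

On the whole class $\Nyq$ the path density can be arbitrarily small \cite[Proposition 4.1]{GRUV}. It is bounded below once $A$ and $B$ are fixed. As in \cite{GRUV}, we first bound the holes of a sampling set and then deduce a bound on the length.

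\subsection{Gaps in sampling sets}

The following is a form of the theorem of Iosevich and Pedersen \cite{IP}. We follow their idea of comparing $\Omega$ with its translates, but replace their dyadic decomposition by a single average.

\begin{proposition}\label{prop:gaps}
Let $\Omega$ be compact with $|\Omega|>0$, and let $V>0$ satisfy
\begin{equation}\label{eq:V}
|\Omega\setminus(\Omega+se_j)|\le V|s|\qquad(s\in\R,\ 1\le j\le d).
\end{equation}
Then a sampling set $\Gamma$ for $\bom$ with bounds $A,B$ meets every cube $x+(-R,R)^d$, where
\[
R=\frac{3dVB}{4A|\Omega|}.
\]
\end{proposition}

\begin{proof}
Translates of $\Gamma$ have the same bounds, so we may take $x=0$. For $s>0$ and $1\le j\le d$, let $g,g_+,g_-\in\bom$ have as Fourier transforms the indicator functions of $\Omega$, of $\Omega\setminus(\Omega+se_j)$ and of $\Omega\setminus(\Omega-se_j)$, respectively. Taking Fourier transforms shows that
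\[
(1-e^{2\pi isr_j})\,g(r)=g_+(r)-e^{2\pi isr_j}g_-(r).
\]
By \eqref{eq:samp} and \eqref{eq:V},
\begin{equation}\label{eq:diff}
\sum_{\gamma\in\Gamma}|1-e^{2\pi is\gamma_j}|^2|g(\gamma)|^2\le2B\big(\|g_+\|_2^2+\|g_-\|_2^2\big)\le4BVs .
\end{equation}
If $|\gamma_j|\ge R$, then the mean of $|1-e^{2\pi is\gamma_j}|^2$ over $0<s<\frac1{2R}$ is
\[
2-2\,\frac{\sin(\pi\gamma_j/R)}{\pi\gamma_j/R}\ge2-\frac2\pi .
\]
Suppose that $\Gamma$ misses $(-R,R)^d$, so that every $\gamma\in\Gamma$ has a coordinate with $|\gamma_j|\ge R$. Averaging \eqref{eq:diff} over $s$ and summing over $j$, we obtain
\[
\Big(2-\frac2\pi\Big)A|\Omega|\le\Big(2-\frac2\pi\Big)\sum_{\gamma\in\Gamma}|g(\gamma)|^2\le\frac{dBV}{R}=\frac43A|\Omega| .
\]
This is impossible because $\pi>3$.
\end{proof}

\subsection{From gaps to path density}

In \cite{GRUV} this step uses the volume swept out by a convex set that slides along a curve. For the present purpose it is enough to count well-separated points on the curve.

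\begin{lemma}\label{lem:sep}
If $P$ satisfies \textup{(C2)} and meets every cube $x+(-R,R)^d$, then $\ell^-(P)\ge\frac12(4R)^{1-d}$.
\end{lemma}

\begin{proof}
Tile $\R^d$ by cubes of side $4R$. In each tile, choose a point of $P$ in the concentric open cube of side $2R$. Any two chosen points are at least $2R$ apart. If $B_a(x)$ contains $K$ tiles, then the curve in (C2) visits at least $K$ chosen points, so
\[
\M^P(a,x)+\delta(a)\ge2R(K-1).
\]
By \eqref{eq:tiles}, it follows that $\ell^-(P)\ge2R/(4R)^d$.
\end{proof}

We can now prove \cite[Theorem 4.8]{GRUV}. For the square, the bound obtained there is the smaller number $A/(\pi^2\sqrt2\,B)$.

\begin{thm}\label{th:AB}
Let $\Omega\subset\R^d$ be a compact set with smooth boundary of surface measure $\sigma(\partial\Omega)$. Then
\[
\inf_{P\in\Nyq^{A,B}}\ell^-(P)\ge\frac12\left(\frac{A|\Omega|}{3d\,B\,\sigma(\partial\Omega)}\right)^{d-1}.
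\]
For $\Omega=[-\frac12,\frac12]^2$, the same infimum is at least $A/(12B)$.
\end{thm}

\begin{proof}
We may assume that $|\Omega|>0$. Whenever \eqref{eq:V} holds, Proposition \ref{prop:gaps} and Lemma \ref{lem:sep} give
\[
\ell^-(P)\ge\frac12\left(\frac{A|\Omega|}{3dVB}\right)^{d-1}\qquad\text{for all }P\in\Nyq^{A,B}.
\]
For a smooth boundary we can take $V=\sigma(\partial\Omega)$ by Lemma \ref{lem:boundary}. For the unit square we can take $V=1$.
\end{proof}

\section{Conclusion}\label{sec:conc}

The critical path density for parallel lines is determined by a count of lattice points in the sections of the spectrum. With too few lines, a trigonometric polynomial rules out stable sampling. With enough lines, placed in a periodic arithmetic progression, a Vandermonde matrix guarantees it. The construction does not give good values of $B/A$, since Vandermonde matrices may be badly conditioned. We have not addressed the exact minimum of the path density over $\Nyq^{A,B}$, which is asked for in \cite{GRUV}.

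\section{Two geometric facts}\label{sec:tech}

\begin{lemma}\label{lem:cont}
For a centered convex body $\Omega$, the function $q\mapsto|\Omega\cap q^\perp|$ is continuous on the unit sphere. In particular, it attains its minimum.
\end{lemma}

\begin{proof}
Let $\eps>0$. If the unit vectors $q,q'$ are close enough, then $q'=Uq$ for a rotation $U$ so close to the identity that $U^{\pm1}\Omega\subset\Omega+\eps\Omega=(1+\eps)\Omega$. Hence
\[
|\Omega\cap(q')^\perp|=|U^{-1}\Omega\cap q^\perp|\le(1+\eps)^n|\Omega\cap q^\perp|,
\]
and the same holds with $q$ and $q'$ exchanged.
\end{proof}

\begin{lemma}\label{lem:boundary}
A compact set $\Omega$ with smooth boundary satisfies \eqref{eq:V} with $V=\sigma(\partial\Omega)$.
\end{lemma}

\begin{proof}
If $\omega\in\Omega$ and $\omega-se_j\notin\Omega$, then the segment between these points meets $\partial\Omega$. Thus $\Omega\setminus(\Omega+se_j)$ lies in the image of $\partial\Omega\times[0,1]$ under the map $(y,t)\mapsto y+tse_j$. The Jacobian of this map is $|s\ip{\nu(y)}{e_j}|\le|s|$, where $\nu$ is a unit normal. The image therefore has volume at most $|s|\,\sigma(\partial\Omega)$.
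\end{proof}

\end{document}
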